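\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Largest packings of cliques of every size\\ in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acan and Kahn, refuting a conjecture of Alon and Spencer, proved that edge-disjoint cliques of almost maximum size can cover only a vanishing fraction of the edges of $G_{n,1/2}$. We determine the maximum number of edge-disjoint $k$-cliques asymptotically, for every $k$ from $3$ to within an additive constant of the clique number. In particular, if $k\sim 2\alpha\log_2n$, then a positive fraction of the edges can be covered exactly when $\alpha<1$, and almost all of them can be covered exactly when $\alpha\le \ln 2/(1+\ln 2)=0.409\ldots$. The main tools are an entropy inequality for weighted packings and a greedy process run on a spatially coupled schedule.
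\end{abstract}

\section{Introduction}\label{Intro}

Fix $p\in(0,1)$, let $G=G_{n,p}$, and put
\[
N=\binom n2,\qquad K=\binom k2,\qquad f=f(k)=\binom nk p^{K}.
\]
Let $k_0\sim 2\log_{1/p}n$ be the least $k$ with $f(k)<1$. A \emph{packing} is a family of sets any two of which share at most one point, and a \emph{$t$-packing} is one with $t$ members. We study $\nu_k(G)$, the largest size of a packing of $k$-cliques of $G$.

This parameter entered random graph theory through Bollob\'as' determination of the chromatic number \cite{Bol}. For $p=1/2$ and $k=k_0-4$, Alon and Spencer \cite{AS} conjectured that $\E\nu_k(G)=\Omega(n^2/k^2)$, which is the order of the trivial upper bound. Acan and Kahn \cite{AK} showed instead that for $k=k_0-C$, with $C$ fixed, $\nu_k(G)=O(n^2/k^3)$ except with probability $\exp[-n^2/k^2]$. Griffiths and Mattos \cite{GM} proved a lower bound of the same order for $C\ge4$ and any fixed $p$, and improved the dependence of the upper bound on $C$. They asked for the asymptotics of $\nu_k(G)$, and conjectured a lower bound of $(2-o(1))pn^2\log(f/n^2)/k^4$.

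At the other end of the range, Frankl and R\"odl \cite{FR} showed that for fixed $k$ almost all edges can be covered. Semi-random constructions with cliques of logarithmic size were given by Frieze and Reed \cite{FrR} and by Guo, Patton and Warnke \cite{GPW}. These determine the orders of magnitude of the clique cover and clique partition numbers.

We give one formula for the whole range. For $x\in[0,1]$ let
\begin{equation}\label{phipsi}
\varphi(x)=x+(1-x)\log(1-x),\qquad
\psi(x)=\frac{\varphi(x)}x=\int_0^1\log\frac1{1-xs}\,ds=\sum_{i\ge1}\frac{x^i}{i(i+1)}.
\end{equation}
Thus $\psi$ is a convex increasing bijection of $[0,1]$, and $x/2\le\psi(x)\le x$. When $f>n^2$, define $\xi\in(0,1]$ and $\tau$ by
\begin{equation}\label{xi}
\psi(\xi)=\min\Big\{1,\frac{\log(f/n^2)}{K}\Big\},\qquad \tau=\xi\,\frac{pN}{K}.
\end{equation}

\begin{thm}\label{Main}
Fix $p\in(0,1)$ and $\eps_0,\eps>0$, and let $k=k(n)$ satisfy $f(k)\ge n^{2+\eps_0}$.

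\smallskip\noindent
{\rm(a)} $\pr(\nu_k(G)<(1-\eps)\tau)<\exp[-n^{2-o(1)}]$.

\smallskip\noindent
{\rm(b)} If $p\le1/2$, or if $k\sim k_0$, then $\pr(\nu_k(G)>(1+\eps)\tau)<\exp[-\Omega(\xi^2n^2)]$.
\end{thm}

The hypothesis holds whenever $3\le k\le k_0-4$, since then $f(k)\ge n^{3-o(1)}$. In the setting of \cite{AK} we therefore have the following.

\begin{cor}\label{Cor}
Let $p=1/2$ and $3\le k\le k_0-4$. Then $\nu_k(G)\sim\tau$ w.h.p., and $\E\nu_k(G)\sim\tau$. In particular the following hold w.h.p.

\smallskip\noindent
{\rm(a)} If $k\sim k_0$, then $\nu_k(G)\sim 2n^2\log(f/n^2)/k^4$.

\smallskip\noindent
{\rm(b)} If $k/k_0\to\alpha$, then the fraction of the edges of $G$ covered by a largest packing tends to
\[
\begin{cases}
1&\text{if }\ 0\le\alpha\le \dfrac{\log 2}{1+\log 2},\\[2mm]
\psi^{-1}\big((\alpha^{-1}-1)\log2\big)<1&\text{if }\ \dfrac{\log 2}{1+\log 2}<\alpha\le1.
\end{cases}
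\]
\end{cor}

So the conclusion conjectured by Alon and Spencer is true precisely when $k/k_0$ is bounded away from $1$. For any fixed $p$ and $k=k_0-C$, $C\ge4$, we have $\tau\sim4pn^2\log(f/n^2)/k^4$, twice the lower bound conjectured in \cite{GM}, and the probability in Theorem~\ref{Main}(b) is $\exp[-\Omega(n^2/k^2)]$. We expect (b) to hold for every fixed $p$ without the assumption $k\sim k_0$, but do not prove this. We also leave aside the last few values of $k$, those with $f\le n^{2+o(1)}$.

The integral in \eqref{phipsi} explains the difficulty in (a). Once a fraction $x$ of the edges has been removed at random, about $f(1-x)^K$ cliques remain. The ordinary greedy process should therefore stall when $K\log\frac1{1-x}$ reaches $\log(f/n^2)$. The theorem replaces the final value of $\log\frac{1}{1-x}$ by its \emph{average} over the run. For most $k$ we achieve this by scheduling the process so that each clique uses pairs at all stages of depletion, in equal proportions. This is an instance of spatial coupling, an idea from coding theory (see \cite{KRU}, and \cite{Wal} for a use in hypergraphs). The schedule costs a factor $k^{O(k)}$ in the number of cliques, which is too much when $k_0-k=O(\log\log n)$. There we use a second moment argument.

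\medskip
For the upper bound we follow \cite{AK} in considering $\zeta=\zeta(n,k,t)$, the probability that $t$ independent uniform $k$-subsets of $[n]$ form a packing. If their $tK=yN$ pairs were independent, then $\log\zeta$ would be about $-N\varphi(y)$. Acan and Kahn asked how accurate this is, and proved the corresponding upper bound for $y\ll1/k$. We need it for constant $y$.

\begin{thm}\label{Zeta}
Let $k\ge3$, $y=tK/N<1$ and $D=n(1-y)^k$. If $D\ge16k^2$, then
\[
\log\zeta\le-N\varphi(y)+O\big(k^5tD^{-1/2}+k^2\log n\big).
\]
\end{thm}

This gives Theorem~\ref{Main}(b) by a first moment calculation in which, as in \cite{GM}, one also controls the number of edges of $G$. Here and in Section~\ref{Near} we associate with $x\in(0,1)$ the quantities
\begin{equation}\label{Xi}
y=px,\qquad t=yN/K,\qquad
\Xi=(\ee f/t)^t\,\ee^{-pN\varphi(x)}=\big(\ee^{1-K\psi(x)}f/t\big)^t .
\end{equation}
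The hypothesis of Theorem~\ref{Main} implies $3\le k=O(\log n)$, $\xi=\Omega(1/\log n)$ and $\tau=n^{2-o(1)}$.

\begin{proof}[Proof of Theorem~\ref{Main}{\rm(b)} (given Theorem~\ref{Zeta})]
It suffices to take $\eps$ small and prove the bound with $4\eps$ in place of $\eps$. Let $x=(1+\eps)\xi$. If $x\ge1-\eps$, then $\nu_k(G)\le|G|/K$ and concentration of $|G|$ are enough. So assume $x<1-\eps$, in which case $K\psi(\xi)=\log(f/n^2)$.

We first check that $D\ge n^{0.05}$. This is clear if $k\sim k_0$, since then $\xi=o(1)$. Suppose $p\le1/2$. Comparing power series gives
\[
2\log\frac1{1-\xi/2}\le\psi(\xi)+\frac\xi2+\frac{\xi^2}{12}\le0.94\,(\psi(\xi)+\log2),
\]
while $K\psi(\xi)\le\log f$ gives $(k-1)(\psi(\xi)+\log2)\le2\log n$. Hence $(1-p\xi)^{k-1}\ge n^{-0.94}$. As $1-y\ge(1-\eps)(1-p\xi)$, the bound on $D$ follows.

Let $a=\eps'\xi N$, with $\eps'>0$ small in terms of $\eps$ and $p$. For any set $U$ of $yN$ pairs,
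\[
\pr(U\sub G,\ |G|\le pN+a)\le\E\big[\1_{\{U\sub G\}}(1-x)^{|G|-pN-a}\big]
=p^{tK}\ee^{N\varphi(y)-pN\varphi(x)}(1-x)^{-a}.
\]
There are $\zeta\binom nk^t/t!$ packings of $t$ $k$-sets, so Theorem~\ref{Zeta} yields
\[
\pr(\nu_k(G)\ge t)\le\pr(|G|>pN+a)+\Xi\,(1-x)^{-a}\exp[n^{2-\Omega(1)}].
\]
The first term is at most $\exp[-2a^2/N]$. Also $\log(\ee f/t)\sim K\psi(\xi)$ and $\psi(x)\ge(1+\eps)\psi(\xi)$, so $\Xi\le\exp[-\eps p\xi^2N/3]$. Since $(1-x)^{-a}\le\exp[2\eps'\xi^2N/\eps]$, the result follows.
\end{proof}

Theorem~\ref{Zeta} comes from a weighted inequality, which also drives our second moment argument. It is important that the inequality allows sets of different sizes. Write $E(A)=\binom A2$. Given $\delta>0$ and a nonnegative function $\lambda$ on $\{A\sub[n]:2\le|A|\le k\}$, say that $v\in A$ is \emph{stiff} in $A$ if
\[
|A|\ge3\quad\text{and}\quad\lambda(A)>\delta\,\lambda(A\sm\{v\}),
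\]
and let $d(A)$ be the number of stiff vertices in $A$.

\begin{thm}\label{Weighted}
Let $t\ge1$, and let $Z$ be the sum of $\prod_i\lambda(A_i)$ over all ordered $t$-packings $(A_1,\ldots,A_t)$ with $2\le|A_i|\le k$. For any numbers $u_e\in[0,1)$, $e\in\binom{[n]}2$,
\[
Z\le\Big[\sum_A\lambda(A)\,\ee^{d(A)^2}\prod_{e\in E(A)}(1-u_e)\Big]^t\cdot\prod_e\frac{\ee^{-u_e}}{1-u_e}\cdot\exp\big[k^5\delta t+K(1+\log t)\big].
\]
\end{thm}

Entropy bounds for matchings and designs go back to Radhakrishnan \cite{Rad} and Linial and Luria \cite{LL}. Those arguments bound the number of options for each set in turn. Ours instead bounds from below the information that one set carries about the next.

\medskip\noindent
\emph{Outline.}
Section~\ref{Prelim} collects a few tools, and Section~\ref{Ent} proves Theorems~\ref{Zeta} and~\ref{Weighted}. Section~\ref{LB} proves Theorem~\ref{Main}(a) except for $k$ very near $k_0$, the case treated in Section~\ref{Near}.

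\medskip\noindent
\emph{Usage.}
Logarithms are natural, $n$ is large, and rounding is ignored where it is immaterial. Implied constants may depend on the fixed parameters. A graph is identified with its edge set and with the indicator function of that set. For a family $P$ of sets, $E(P)=\bigcup_{A\in P}E(A)$. We write $a\lesssim b$ for $a\le b\exp[n^{2-\Omega(1)}]$.

\section{Preliminaries}\label{Prelim}

We use the bounded differences inequality \cite{McD}: if $X$ is a function of $m$ independent variables, and changing one of them changes $X$ by at most $c$, then
\begin{equation}\label{McD}
\pr(X-\E X\ge a)\le\exp[-2a^2/(mc^2)]\qquad(a>0).
\end{equation}
This applies to $\pm\nu_k(G)$ with $m=N$ and $c=1$.

We write $H$ for entropy and $I$ for mutual information. For a finite-valued random variable $X$ and a function $w\geq 0$, Jensen's inequality gives
\begin{equation}\label{Gibbs}
H(X)+\E\log w(X)\le\log\textstyle\sum_a w(a).
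\end{equation}
If $Y\ge0$ has mean $m$, then, since $z\log(z/m)-z+m\ge0$ for all $z\ge0$,
\begin{equation}\label{Zero}
\E[Y\log Y]-m\log m\ge m\,\pr(Y=0).
\end{equation}
Convexity of $\varphi$ gives, for $z\in[0,1]$ and $u\in[0,1)$,
\begin{equation}\label{Tangent}
\varphi(z)\ge\varphi(u)+\varphi'(u)(z-u)=u+(1-z)\log(1-u).
\end{equation}

The last tool, needed only in Section~\ref{Near}, is a weak regularity lemma of the kind found in \cite{FK,TTV,HKRR}. For $h:\binom{[n]}2\to\mathbb R$ and $R:\binom{[n]}2\to[0,1]$ put
\[
\|h\|_R=\max\Big|\sum_{u\ne v}\sigma(R(uv))\,a(u)\,b(v)\,h(uv)\Big|,
\]
the maximum being over $\sigma:[0,1]\to[-1,1]$ and $a,b:[n]\to[0,1]$. It is attained with $\sigma$ taking values $\pm1$ and $a,b$ taking values $0,1$. So if $R$ takes $m$ values, then $\|h\|_R$ is the maximum of $\sum_eg(e)h(e)$ over at most $2^m4^n$ functions $g$ with values in $\{0,\pm1,\pm2\}$. We call these the \emph{tests} of $R$.

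\begin{prop}\label{Reg}
There is a family $\R$ of functions $\binom{[n]}2\to[0,1]$, with at most $\exp[n^{1.3}]$ tests in total, such that every graph $J$ on $[n]$ satisfies $\|J-R\|_R\le2n^{1.9}$ for some $R\in\R$.
\end{prop}

\begin{proof}
Let $\theta=1/\lceil n^{0.1}\rceil$ and start from $R=0$. While some test $g$ of $R$ has $\sum_e g(e)(J(e)-R(e))>4\theta N$, replace $R$ by $R+\theta g$, truncated to $[0,1]$. The values of $R$ remain multiples of $\theta$, and $\sum_e(J(e)-R(e))^2$ drops by at least $8\theta^2N-4\theta^2N$. So there are at most $\theta^{-2}$ steps, each with at most $2^{1/\theta+1}4^n$ possibilities. Let $\R$ consist of all possible outputs.
\end{proof}

\section{Proofs of Theorems~\ref{Zeta} and~\ref{Weighted}}\label{Ent}

\begin{proof}[Proof of Theorem~\ref{Zeta} (given Theorem~\ref{Weighted})]
Take $\delta=D^{-1/2}$, $\lambda(A)=\delta^{|A|-k}$ and $u_e=y$. No vertex is stiff, and $Z\ge\zeta\binom nk^t$. The sets of size $l$ contribute $a_l=\binom nl\delta^{l-k}(1-y)^{\binom l2}$ to the sum in Theorem~\ref{Weighted}, and
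\[
\frac{a_{l-1}}{a_l}=\frac{l}{(n-l+1)\delta(1-y)^{l-1}}\le2k\delta\le\frac12 .
\]
The sum is therefore at most $(1+4k\delta)\binom nk(1-y)^K$. It remains to note that $(1-y)^{tK-N}\ee^{-yN}=\ee^{-N\varphi(y)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Weighted}]
Assume $Z>0$, and choose the ordered packing $(A_1,\ldots,A_t)$ with probability $Z^{-1}\prod\lambda(A_i)$. The $A_i$ are exchangeable, and
\begin{equation}\label{logZ}
\log Z=H(A_1,\ldots,A_t)+t\,\E\log\lambda(A_1).
\end{equation}
Let $\F_i=(A_1,\ldots,A_i)$. Put $I_i=I(A_i;A_{i+1}\mid\F_{i-1})$ for $i<t$, and $I_t=0$. By exchangeability $I_i=H(A_i\mid\F_{i-1})-H(A_{i+1}\mid\F_i)$ for $i<t$, so
\begin{equation}\label{chain}
H(A_1,\ldots,A_t)=tH(A_1)-\sum_{i=1}^t(t-i)I_i .
\end{equation}
We also keep track of the uncovered pairs. Let
\[
r_i(e)=\pr(e\text{ lies in none of }A_1,\ldots,A_t\mid\F_i),\qquad
g_i=-\sum_e\E[r_i(e)\log r_i(e)],
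\]
and write $r_0(e)=1-y_e$. Then $g_t=0$ and $\sum_ey_e=t\,\E|E(A_1)|$.

Fix $i$ and let $m=t-i+1$. The main step is the inequality
\begin{equation}\label{step}
(m-1)I_i+g_{i-1}-g_i\ \ge\ \E|E(A_1)|-\E\, d(A_1)^2-k^5\delta-K/m .
\end{equation}
To prove it, let $A$ and $A'$ be conditionally independent copies of $A_i$ given $\F_{i-1}$, and let $L=|A\cap A'|$. A pair lies in at most one of $A_i,\ldots,A_t$. So for $e$ not covered by $\F_{i-1}$,
\begin{equation}\label{marg}
m\,\pr(e\sub A\mid\F_{i-1})=1-r_{i-1}(e)\le1.
\end{equation}

Condition on $\F_{i-1}$. For $i<t$ and a fixed set $B$, apply \eqref{Zero} to $Y=\pr(A_{i+1}=B\mid\F_i)$, which vanishes when $|A_i\cap B|\ge2$. Summing over $B$ and averaging over $\F_{i-1}$ gives
\[
I_i\ge\pr(L\ge2).
\]
In the same way apply \eqref{Zero} to $Y=r_i(e)$, which vanishes when $e\sub A_i$. Using \eqref{marg} for $A'$, we get
\[
g_{i-1}-g_i\ge\E\sum_{e\in E(A)}r_{i-1}(e)=\E|E(A_1)|-m\,\E\binom L2 .
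\]
The left side of \eqref{step} is thus at least
\[
\E|E(A_1)|-\pr(L=2)-m\,\E\Big[\binom L2\1_{\{L\ge3\}}\Big].
\]
Here $\pr(L=2)\le K/m$ by \eqref{marg}. We split the last term into two parts.

On the event that every vertex of $A\cap A'$ is stiff in $A'$, the quantity $\binom L2$ counts pairs of stiff vertices of $A'$ that lie in $A$. By \eqref{marg}, this event contributes at most $\E\binom{d(A')}2\le\E\, d(A_1)^2$.

For the rest, fix distinct vertices $u,u',v$ and a value of $\F_{i-1}$. Consider the ordered packings extending $\F_{i-1}$ in which some $A_j$ with $j\ge i$ contains $u,u',v$, and $v$ is not stiff in $A_j$. Deleting $v$ from $A_j$ produces another ordered packing extending $\F_{i-1}$, and multiplies the weight by at least $1/\delta$. This map is injective, since the altered set is the only one containing $uu'$. Hence
\[
m\,\pr(u,u',v\in A',\ v\text{ not stiff in }A'\mid\F_{i-1})\le\delta .
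\]
Summing over $u,u',v\in A$ shows that the second part is at most $Kk^3\delta\le k^5\delta$. This proves \eqref{step}.

Now sum \eqref{step} over $i$, and use \eqref{chain} and $g_0-\sum_ey_e=-\sum_e\varphi(y_e)$, to get
\[
H(A_1,\ldots,A_t)\le t\big[H(A_1)+\E\, d(A_1)^2\big]-\sum_e\varphi(y_e)+k^5\delta t+K(1+\log t).
\]
By \eqref{Tangent},
\[
-\sum_e\varphi(y_e)\le t\,\E\sum_{e\in E(A_1)}\log(1-u_e)-\sum_e\big(u_e+\log(1-u_e)\big).
\]
The theorem follows on substituting these bounds in \eqref{logZ} and applying \eqref{Gibbs} to $A_1$.
\end{proof}

\section{Lower bound}\label{LB}

By \eqref{McD}, Theorem~\ref{Main}(a) will follow if we show, for each small fixed $\eps>0$, that
\begin{equation}\label{goal}
\E\nu_k(G)\ge(1-\eps-o(1))\tau .
\end{equation}
Passing to subsequences, we may assume that one of the following holds:
\begin{enumerate}
\item[(I)] $k=o(\log n)$;
\item[(II)] $k=\Theta(\log n)$ and $\log f\gg k\log k$;
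\item[(III)] $k=\Theta(\log n)$ and $\log f=O(k\log k)$.
\end{enumerate}
All three cases use a variant of the clique removal process of \cite{GM}. As is common in nibble arguments (for example in \cite{GPW}), we discard a few extra edges in order to equalize deletion probabilities.

\subsection*{The process}

A \emph{frame} is a family $\A$ of $k$-sets such that each pair in $E(\A)$ lies in the same fraction $\beta$ of the members of $\A$. Thus $|E(\A)|=K/\beta$. We use two examples: the \emph{complete} frame $\binom{[n]}k$, with $\beta=K/N$, and the transversals of $k$ disjoint $b$-sets, with $\beta=b^{-2}$.

Suppose we are given a constant $q_0\in(0,1]$, frames $\A_1,\ldots,\A_t$ with a common $\beta=n^{-2+o(1)}$, and numbers $n^{-\Omega(1)}\ge\delta_3\ge\cdots\ge\delta_k>0$. For a pair $e$ and a set $S$ of pairs, put
\[
q_i(e)=q_0-\beta\,|\{j\le i:e\in E(\A_j)\}|,\qquad q_i(S)=\prod_{e\in S}q_i(e).
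\]
We assume the following, uniformly in $e$, $i$ and $A\in\A_i$:
\begin{enumerate}
\item[(A)] $q_t(e)$ is bounded below by a positive constant;
\item[(B)] $M_i:=|\A_i|\,q_{i-1}(E(A))$ does not depend on $A$;
\item[(C)] $\displaystyle\frac1{|\A_i|}\sum_{A'\in\A_i,\ |A\cap A'|\ge3}\ \frac1{\delta_{|A\cap A'|}\;q_{i-1}(E(A\cap A'))}\le\beta n^{-\Omega(1)}$.
\end{enumerate}

Start with $G_0=G_{n,q_0}$, and let $\gamma=n^{-c_0}$ for a small constant $c_0>0$. At step $i$, let $\cC$ be the set of members of $\A_i$ that are cliques of $G_{i-1}$. Put $X=|\cC|$ and $X_e=|\{A\in\cC:e\sub A\}|$. Call $A\in\cC$ \emph{normal} if
\begin{equation}\label{normal}
\begin{gathered}
(1-\gamma)X\le M_i,\qquad
(1-\gamma)X_e\le\frac{\beta M_i}{q_{i-1}(e)}\quad\forall e\in E(A),\\
\sum_{A'\in\cC,\ |A\cap A'|\ge3}\frac1{\delta_{|A\cap A'|}}\le\beta M_i .
\end{gathered}
\end{equation}
Let $A_i$ equal each normal set with probability $(1-\gamma)/M_i$, and let $A_i=\emptyset$ with the remaining probability. Writing $\pr_i$ for probability given the history before step $i$, we always have
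\begin{equation}\label{caps}
\pr_i(A_i=A)\le\frac1{M_i},\qquad
\pr_i(e\sub A_i)\le\frac\beta{q_{i-1}(e)},\qquad
\pr_i(T\sub A_i)\le\beta\delta_{|T|}
\end{equation}
for $k$-sets $A$, pairs $e$, and sets $T$ with $3\le|T|\le k$. To form $G_i$, delete $E(A_i)$ from $G_{i-1}$. In addition, toss an independent coin for each $e\in G_{i-1}\cap E(\A_i)$ and delete $e$ on heads. The bias is chosen to make the total conditional probability of deleting $e$ exactly $\beta/q_{i-1}(e)$. The nonempty $A_i$ form a packing of cliques of $G_0$.

\begin{prop}\label{Proc}
Under {\rm(A)--(C)}, if $c_0$ is small enough, then $\pr(A_i=\emptyset)\le n^{-\Omega(1)}$ uniformly in $i$.
\end{prop}

\begin{proof}
Let $\delta=\delta_3+\beta$. Two distinct pairs span at least three vertices. So by \eqref{caps}, the conditional probability that both are deleted in a given step is $O(\beta\delta)$. For $S\sub G_{i-1}$ with $|S|\le2K$, Bonferroni's inequalities now give
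\begin{equation}\label{survive}
\pr_i(S\sub G_i)=\frac{q_i(S)}{q_{i-1}(S)}\exp\big[O(K\beta\delta\,|S\cap E(\A_i)|)\big].
\end{equation}
Each pair belongs to $E(\A_i)$ for at most $1/\beta$ values of $i$. Hence, for any fixed $S$ with $|S|\le2K$,
\begin{equation}\label{indep}
\pr(S\sub G_i)=(1+O(K^2\delta))\,q_i(S).
\end{equation}

Fix $i$ and write $M=M_i$, $q=q_{i-1}$. Choose $\theta=n^{-\Omega(1)}$ so that $\theta\ge K^2\delta$ and the left side of (C) is at most $\theta\beta$. This choice does not involve $\gamma$. By \eqref{indep}, for $e\in E(\A_i)$,
\[
\E X=(1+O(\theta))M,\qquad \E X_e=(1+O(\theta))\beta M .
\]
Two members $A,A'$ of $\A_i$ both lie in $\cC$ with probability $(1+O(\theta))(M/|\A_i|)^2/q(E(A\cap A'))$. Splitting according to $|A\cap A'|$ and using (C), we obtain
\[
\E X^2\le(1+O(\theta))M^2,\qquad \E X_e^2\le(1+O(\theta))\beta^2M^2/q(e).
\]
With $m_e=\beta M/q(e)$, it follows that
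\[
\E(X-M)^2=O(\theta M^2),\qquad\E\big(X_e-m_e\1_{\{e\in G_{i-1}\}}\big)^2=O(\theta m_e^2).
\]

If $(1-\gamma)z>m>0$, then $z\le(z-m)^2/(\gamma^2m)$. So the expected number of $A\in\cC$ violating one of the first two conditions in \eqref{normal} is
\[
O(\theta\gamma^{-2})\Big(M+\sum_{e\in E(\A_i)}m_e\Big)=O(K\theta\gamma^{-2}M).
\]
The sum in the third condition, added over all $A\in\cC$, has expectation $O(\theta\beta M^2)$ by (C). So the expected number of $A$ violating that condition is $O(\theta M)$. Altogether $\pr(A_i=\emptyset)=O(\gamma+K\theta\gamma^{-2})$.
\end{proof}

\subsection*{Case (I)}

Take $q_0=p$, $t=(1-\eps)pN/K$, complete frames and $\delta_l=n^{-1/2}$. Then $q_t(e)=\eps p$, and (B) is clear. The left side of (C) is at most
\[
n^{1/2}\sum_{l=3}^k\big(k^2n^{-1}(\eps p)^{-k/2}\big)^l=n^{-5/2+o(1)}.
\]
So Proposition~\ref{Proc} gives \eqref{goal}.

\subsection*{Case (II)}

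Let $x=(1-\eps)\xi$. Fix an integer $d$ with $2^d\ge4/\eps^2$, and let $r\in[k^3,2k^3]$ be prime. Choose disjoint sets
\[
V(i,a)\sub[n]\qquad(i\in[k],\ a\in\mathbb F_r^d),
\]
each of size $b=\lfloor n/(kr^d)\rfloor$. For $m\in[d]$, let $\sigma_m(i)$ be $1$ or $-1$ according as the $m$th binary digit of $i$, counted from the right, is $0$ or $1$. Put $z_{m,i}=\sigma_m(i)\,i$. For each $m$ the numbers $z_{m,1},\ldots,z_{m,k}$ are distinct modulo $r$.

Let $\Q$ be the set of the $2r^2$ polynomials $a_2X^2+a_1X+a_0$ over $\mathbb F_r$ with $a_2\in\{0,1\}$. Order $\Q$ by $a_0\in\{0,\ldots,r-1\}$, breaking ties arbitrarily. A \emph{type} is an element $g=(g_1,\ldots,g_d)$ of $\Q^d$, and types are ordered lexicographically. The frame of $g$ consists of the transversals of the sets
\[
V_i(g)=V\big(i,(g_1(z_{1,i}),\ldots,g_d(z_{d,i}))\big),\qquad i\in[k].
\]
Call $g$ \emph{interior} if the constant terms of all the $g_m$ lie in $[k^2,r-k^2)$. All but an $O(1/k)$ fraction of the types are interior.

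We run the process with $q_0=p$ and $\delta_l=n^{-0.1}$. We go through the interior types in order, using the frame of each for $\lfloor pxb^2/2^d\rfloor$ consecutive steps. The number of steps is
\[
t\sim(2r^2)^d\,pxb^2/2^d\sim pxn^2/k^2\sim(1-\eps)\tau,
\]
so we only need to verify (A)--(C).

Fix a type $g$ and $i\ne j$. Let $\rho_m=1$ if $g_m$ has no quadratic term, and $\rho_m=-1$ otherwise. Exactly one other member of $\Q$ agrees with $g_m$ at $z_{m,i}$ and $z_{m,j}$, namely
\[
g_m'=g_m+\rho_m(X-z_{m,i})(X-z_{m,j}).
\]
Hence the pairs between $V_i(g)$ and $V_j(g)$ belong to the frames of exactly the $2^d$ types in $\prod_m\{g_m,g'_m\}$. So $q_t(e)\ge p(1-x)\ge\eps p$, which is (A). At any given step all these pairs have the same $q$-value, say $q_{ij}$, which gives (B).

Now suppose $g$ is interior. The constant term of $g'_m$ is that of $g_m$ plus $\rho_mz_{m,i}z_{m,j}$, with no reduction modulo $r$. So $g'_m$ precedes $g_m$ if and only if $\rho_m\sigma_m(i)\sigma_m(j)=-1$. The position of $g$ among the $2^d$ types above is therefore
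\[
s_{ij}=1+\sum_{m=1}^d2^{d-m}\1_{\{\rho_m\sigma_m(i)\sigma_m(j)=-1\}},
\]
and while $g$ is in use we have $q_{ij}\ge p(1-xs_{ij}/2^d)$.

The point of the construction is that these positions are equidistributed. For fixed $g$ and $i$, the map $j\mapsto s_{ij}$ is a bijection from the residues modulo $2^d$ to $[2^d]$. So, by the integral formula in \eqref{phipsi}, every $i$ satisfies
\begin{align}
\sum_{j\ne i}\log\frac p{q_{ij}}
&\le\Big\lceil\frac k{2^d}\Big\rceil\sum_{s=1}^{2^d}\log\frac1{1-xs/2^d}
\le(k+2^d)\Big(\psi(x)+2^{-d}\log\frac1{1-x}\Big)\notag\\
&\le(k-1)(1-\eps/3)\psi(\xi).\label{row}
\end{align}
The last step uses $\psi(x)\le(1-\eps)\psi(\xi)$ and $\log\frac1{1-x}\le\xi/\eps\le2\psi(\xi)/\eps$.

For $I\sub[k]$ let $M(I)=b^{|I|}\prod_{\{i,j\}\sub I}q_{ij}$. The left side of (C) is at most $n^{0.1}\sum_{|I|\ge3}1/M(I)$. If $\kappa>0$ is a small constant and $|I|\le\kappa k$, then
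\[
M(I)\ge\big(b(\eps p)^{\kappa k/2}\big)^{|I|}\ge n^{0.8|I|}.
\]
These $I$ contribute at most $n^{-2.4+o(1)}$ to the sum. For the other $I$, we use \eqref{row}, together with $\log(b^kp^K)\ge\log f-O(k\log k)$ and $K\psi(\xi)\le\log f$, to get
\[
\log M(I)\ge\frac{|I|}k\Big[\log(b^kp^K)-(1-\eps/3)K\psi(\xi)\Big]\ge\frac{\kappa\eps}4\log f\gg k\log k .
\]
These at most $2^k$ sets contribute $n^{-\omega(1)}$. This proves (C), and with it \eqref{goal} in Case (II).

\section{Lower bound near $k_0$}\label{Near}

We turn to Case (III). Let $x=(1-\eps)\xi$, and define $y,t,\Xi$ by \eqref{Xi}. In this case
\begin{equation}\label{regime}
p^k=n^{-2+o(1)},\qquad x=O\Big(\frac{\log k}k\Big),\qquad
\frac tf\,\ee^{K\psi(x)}\le\Big(\frac{n^2}f\Big)^{\eps}\le n^{-\eps\eps_0}.
\end{equation}
We will show that
\begin{equation}\label{goal3}
\pr\big(\nu_k(G)\ge(1-o(1))t\big)\gtrsim1 .
\end{equation}
Since $t^2/N=n^{2-o(1)}$, this and \eqref{McD} imply \eqref{goal}. This way of boosting a small probability is due to Frieze \cite{Fri}. The proof of \eqref{goal3} is a second moment argument, phrased as a comparison with a planted model (cf.\ \cite{ACO}).

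\subsection*{The planted packing}

Run the process of Section~\ref{LB} for $t$ steps with $q_0=1$, complete frames and $\delta_l=n^{-2(l-2)/3}$. Here $q_i(e)=q_i=1-iK/N\ge1-y$ for every $e$. Since $(1-y)^{-k}=k^{O(1)}$, the left side of (C) is at most $\sum_{l\ge3}(k^{O(1)}/n)^l/\delta_l=n^{-7/3+o(1)}$. So Proposition~\ref{Proc} applies.

Let $P$ be the resulting packing and $F=E(P)$. Form $G^*$ by adding each pair outside $F$ to $F$ independently with probability $p'=(p-y)/(1-y)$. Note that $p'+(1-p')y=p$.

We will choose a small constant $c\in(0,0.1)$, set $\eta=c/10$, and then choose a large constant $h_0$. Call a function $h$ on pairs \emph{flat} if $\|h\|_R\le n^{2-c}$ for all $R$ in the family $\R$ of Proposition~\ref{Reg}. A vertex $v\in A$ is \emph{heavy} in $A$ if it has more than $\eta k$ $F$-neighbours in $A$. A set is \emph{wild} if it has at least $h_0$ heavy vertices, and \emph{tame} otherwise. In particular the members of $P$ are wild.

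Put $\tilde p=p/(1-x)^2$. A packing $P$ of $k$-sets, with $F=E(P)$, is \emph{good} if
\begin{enumerate}
\item[(i)] $|P|\le t$ and $F-y$ is flat (so $|P|\ge t-n^{2-c}$);
\item[(ii)] $F$ has maximum degree at most $4yn$;
\item[(iii)] $W:=\sum_A\tilde p^{\,|E(A)\sm F|}\le n^2$, the sum being over the wild $k$-sets $A$.
\end{enumerate}

\begin{claim}\label{Cgood}
For suitable $c$ and $h_0$, w.h.p.\ $P$ is good and $G^*-p$ is flat.
\end{claim}

\begin{proof}
For a fixed test $g$, the sequence $Y_i=\sum_eg(e)G_i(e)/q_i$ is a martingale. Its $i$th increment $\Delta_i$ is $O(K+B_i)$, where $B_i$ is the number of heads at step $i$. Given the history, $B_i$ is a sum of independent indicators with total mean at most $2K$. So the conditional expectation of $\ee^{s\Delta_i}$ is $\exp[O(s^2K^2)]$ for $s=\pm n^{-0.2}$, and
\[
\pr(|Y_t-Y_0|>n^{1.9})\le2\exp[-n^{1.7}+O(tK^2n^{-0.4})].
\]
A union bound shows that w.h.p.\ $\|G_t-(1-y)\|_R\le n^{1.9}$ for all $R\in\R$. By Proposition~\ref{Proc} and Markov's inequality, w.h.p.\ $|F|\ge yN-n^{2-\Omega(1)}$. Then $F$ consists of all but $n^{2-\Omega(1)}$ of the pairs outside $G_t$, so $\|F-y\|_R\le n^{2-\Omega(1)}$ for all $R$. Also
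\[
G^*-p=\big(G^*-\E[G^*\mid P]\big)+(1-p')(F-y),
\]
and by \eqref{McD} and a union bound, w.h.p.\ all norms of the first term are at most $n^{1.9}$. For small $c$ this gives (i) and the flatness of $G^*-p$.

By \eqref{caps}, $\pr_i(v\in A_i)\le2\beta(n-1)/(k-1)$. So the number of members of $P$ containing $v$ is dominated by a binomial variable of mean $2y(n-1)/(k-1)=n^{1-o(1)}$. Chernoff's bound gives (ii).

For (iii) it suffices to show $\E W=O(t)$. The \emph{traces} on a $k$-set $A$ are the sets $A\cap A_i$ of size at least $2$. Their edge sets partition $E(A)\cap F$. Put $s_2=2y$ and $s_l=\delta_l$ for $l\ge3$. By \eqref{caps}, $\pr_i(T\sub A_i)\le s_{|T|}/t$. Summing over the steps at which the traces arise, we see that a given family $\T$ is the family of traces with probability at most $\prod_{T\in\T}s_{|T|}$.

Call a trace \emph{large} if it has more than $0.6k$ vertices. There is at most one large trace on $A$. For $3\le l\le0.6k$ we have $\binom l2=1+(l-2)(l+1)/2$, so $\tilde p^{-\binom l2}\le n^{(0.6+o(1))(l-2)}$ by \eqref{regime}. Hence, for any fixed $h_0$,
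\begin{equation}\label{medium}
\sum_{3\le l\le0.6k}\binom kl\,k^{h_0l}\,s_l\,\tilde p^{-\binom l2}=o(1).
\end{equation}

Consider first the wild $A$ with no large trace. If $U\sub A$ is a set of $h_0$ heavy vertices, then $\sum_{T\in\T}|T\cap U|(|T|-1)\ge h_0\eta k$. So the contribution of these $A$ to $\E W$ is at most
\[
\binom nk\tilde p^{K}\,k^{h_0}\,k^{-h_0\eta k/4}\prod_{T\sub A,\ 2\le|T|\le0.6k}\Big(1+s_{|T|}\,\tilde p^{-\binom{|T|}2}\,k^{|T\cap U|(|T|-1)/4}\Big),
\]
where $A$ and $U$ are now fixed arbitrarily. In the product, the pairs avoiding $U$ contribute $\exp[O(Ky)]$, and the pairs meeting $U$ contribute $\exp[O(h_0k^{3/2}y)]=\ee^{o(k)}$. The other sets contribute $1+o(1)$, by \eqref{medium}. The whole expression is thus at most
\[
\exp[O(k\log k)-h_0\eta k(\log k)/4+o(k)],
\]
with the constant in $O(\cdot)$ independent of $h_0$. We fix $h_0$ large enough to make this less than $1$.

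For sets with a large trace we need a sharper estimate. Fix a $k$-set $B$, a step $i$, a family $\T$ of at most $K$ sets, and distinct steps $i(T)\ne i$ for $T\in\T$. Then
\begin{equation}\label{sharp}
\pr\big(A_i=B,\ T\sub A_{i(T)}\ \forall T\in\T\big)\le2\binom nk^{-1}\prod_{T\in\T}\frac{s_{|T|}}t .
\end{equation}
To see this, apply \eqref{caps} at step $i$ and at the steps $i(T)$. At every other step before $i$, the set $E(B)$ must survive, and we apply \eqref{survive}. As at most $K$ steps are omitted, the survival factors multiply to at most $(1+o(1))q_{i-1}^K$. Since $M_i=\binom nkq_{i-1}^K$, this gives \eqref{sharp}.

Now sum over $i$, $B$, the sets $A$ with $|A\cap B|=l>0.6k$, and the remaining traces on $A$, none of which is a pair inside $B$. By \eqref{medium} and \eqref{sharp}, the contribution to $\E W$ is at most
\[
3t\sum_{l>0.6k}(kn)^{k-l}(\tilde p+2y)^{K-\binom l2}.
\]
Here $K-\binom l2\ge\frac34k(k-l)$ and $(\tilde p+2y)^{3k/4}=n^{-3/2+o(1)}$, so this is $O(t)$.
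\end{proof}

Let $Z(\Gamma)$ be the number of good packings $P'$ with $E(P')\sub\Gamma$. The second moment estimate is the following.

\begin{claim}\label{Csecond}
Uniformly over good values of $P$, we have $\E\big[Z(G^*)\1_{\{G^*-p\text{ flat}\}}\mid P\big]\lesssim\Xi$.
\end{claim}

\begin{proof}[Proof of \eqref{goal3} (given Claim~\ref{Csecond})]
Let $P_0$ be good, and let $\Gamma\supseteq E(P_0)$ be a graph with $\Gamma-p$ flat. Comparing a sum with an integral gives $\prod_{i\le t}M_i\ge\binom nk^t\ee^{-N\varphi(y)}$. There are at most $t!$ ways to assign the members of $P_0$ to steps, and each $M_i$ is at most $n^k$. So by \eqref{caps} and (i),
\[
\pr(P=P_0)\le t!\,n^{k(t-|P_0|)}\prod_{i\le t}M_i^{-1}\lesssim(t/\ee)^t\binom nk^{-t}\ee^{N\varphi(y)}.
\]
Also $|\Gamma|=pN+O(n^{2-c})$ and $|E(P_0)|=yN+O(n^{2-c})$, so
\[
\frac{\pr(G^*=\Gamma\mid P=P_0)}{\pr(G=\Gamma)}\lesssim\Big[\frac{(p')^{p-y}(1-p')^{1-p}}{p^p(1-p)^{1-p}}\Big]^N=p^{-tK}\ee^{pN\varphi(x)-N\varphi(y)}.
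\]
Multiplying, we get $\pr(P=P_0,\,G^*=\Gamma)\lesssim\pr(G=\Gamma)/\Xi$.

By the two claims and Markov's inequality, there is $\Xi'\lesssim\Xi$ such that, with probability at least $1/2$, $P$ is good, $G^*-p$ is flat and $Z(G^*)\le\Xi'$. Summing over these outcomes,
\[
\frac12\lesssim\sum_{\Gamma:\ Z(\Gamma)\le\Xi'}Z(\Gamma)\,\frac{\pr(G=\Gamma)}{\Xi}\lesssim\pr(Z(G)\ge1).
\]
A good packing has at least $t-n^{2-c}$ members, so \eqref{goal3} follows.
\end{proof}

\subsection*{Proof of Claim~\ref{Csecond}}

Fix a good $P$. From now on all probabilities are conditional on $P$, and the words heavy, wild and tame refer to $F=E(P)$. Split each good packing $P'$ as $S\cup Q$, where $S$ consists of its wild members. We fix $S$, of size $j$ say, and sum over $Q$.

Let $J=E(S)\cap F$ and $J_0=E(S)\sm F$. Choose $R_0\in\R$ for $J$ as in Proposition~\ref{Reg}, and let $R=\min\{R_0,y\}$. Since $J\le F$,
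\[
\sum_e(R_0(e)-R(e))\le\sum_{e:R_0(e)>y}\big[(R_0(e)-J(e))+(F(e)-y)\big]=O(n^{2-c}).
\]
Hence
\begin{equation}\label{JR}
\|J-R\|_{R_0}=O(n^{2-c}).
\end{equation}
Every function of $R(e)$ is a function of $R_0(e)$. So in a sum against a bounded function of $R$ we may replace $J$ by $R$, and any flat function by $0$, at a cost of $O(n^{2-c})$.

Set
\[
\pi_e=\pr(e\in G^*\sm J)=p'+(1-p')F(e)-J(e),
\]
and
\[
x_e=\frac{y-R(e)}{p-R(e)},\qquad
\omega_e=\frac{\pi_e}{p-R(e)},\qquad
u_e=x_e\pi_e=(y-R(e))\,\omega_e .
\]
Then $0\le u_e\le x_e\le x$ and $\omega_e\le p^{-F(e)}/(1-x)$. Moreover
\[
\omega-1=\frac{(1-p')(F-y)-(J-R)}{p-R},
\]
so
\begin{equation}\label{omega}
\|\omega-1\|_{R_0}=O(n^{2-c}).
\end{equation}
By \eqref{regime}, if $U$ is a set of at most $k$ pairs, at most $\eta k$ of which are in $F$, then
\begin{equation}\label{star}
\prod_{e\in U}\omega_e\le\prod_{e\in U}\frac{\omega_e}{1-u_e}\le(1-x)^{-2k}p^{-\eta k}\le n^{3\eta}.
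\end{equation}
We need the following counting lemma, whose proof we postpone.

\begin{claim}\label{Ccount}
Let $h(A)$ be the number of heavy vertices in $A$. For $2\le l\le k$,
\[
\sum_{A\text{ tame},\ |A|=l}\ee^{h(A)^2}\prod_{e\in E(A)}\omega_e\le(1+n^{-\Omega(1)})\frac{n^l}{l!}.
\]
\end{claim}

Apply Theorem~\ref{Weighted} with $\delta=n^{-1/4}$ and
\[
\lambda(A)=\1_{\{A\text{ tame}\}}\ n^{(k-|A|)/2}\prod_{e\in E(A)}\frac{\omega_e}{1-u_e}.
\]
Subsets of tame sets are tame, so by \eqref{star} every stiff vertex is heavy. By Claim~\ref{Ccount}, the sum in Theorem~\ref{Weighted} is then at most $(1+n^{-\Omega(1)})\binom nk$. Also $\sum_eu_e=\sum_e(y-R(e))+O(n^{2-c})$, by \eqref{omega}. So for $0\le s\le t$ (the case $s=0$ being trivial),
\begin{equation}\label{sumQ}
\sum_Q\ \prod_{e\in E(Q)}\omega_e\prod_{e\notin E(Q)}(1-u_e)\lesssim\frac1{s!}\binom nk^s\exp\Big[-\sum_e(y-R(e))\Big],
\end{equation}
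where $Q$ runs over the $s$-packings of tame $k$-sets.

Now let $P'=S\cup Q$ be good, with $|Q|=s$. Let $\mathcal E(P')$ be the event that $E(P')\sub G^*$ and $G^*-p$ is flat. On this event,
\[
\sum_{e\in G^*\sm E(P')}\log(1-x_e)=(p-y)\sum_e\log(1-x_e)+O(n^{2-c}).
\]
Since the edges of $G^*$ are independent given $P$, it follows that
\begin{align*}
\pr(\mathcal E(P'))\prod_e(1-x_e)^{p-y}
&\lesssim\E\Big[\1_{\{E(P')\sub G^*\}}\prod_{e\in G^*\sm E(P')}(1-x_e)\Big]\\
&=(p')^{|J_0|}\prod_{e\in E(Q)}\pi_e\prod_{e\notin E(P')}(1-u_e).
\end{align*}
As $u_e=0$ on $J$, the last product is at most $(1-x)^{-|J_0|}\prod_{e\notin E(Q)}(1-u_e)$. We also have $\pi_e=p\,\omega_e(1-R(e)/p)$. The identity $E(Q)=E(P')-J-J_0$, with \eqref{JR} and the flatness of $E(P')-y$, gives
\[
\prod_{e\in E(Q)}(1-R(e)/p)\lesssim(1-x)^{-|J_0|}\prod_e(1-R(e)/p)^{y-R(e)} .
\]
Finally $1-x_e=(1-x)/(1-R(e)/p)$, so
\[
(y-R(e))\log(1-R(e)/p)-(p-y)\log(1-x_e)=p\varphi(R(e)/p)-p\varphi(x)+y-R(e).
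\]
Combining these facts with $p'\le p$, we get
\[
\pr(\mathcal E(P'))\lesssim\tilde p^{\,|J_0|}p^{sK}
\exp\Big[\sum_e\big(p\varphi(R(e)/p)-p\varphi(x)+y-R(e)\big)\Big]
\prod_{e\in E(Q)}\omega_e\prod_{e\notin E(Q)}(1-u_e).
\]

Because $R\le y$, we have $p\varphi(R(e)/p)=R(e)\psi(R(e)/p)\le R(e)\psi(x)$. By \eqref{JR}, $\sum_eR(e)\le jK+O(n^{2-c})$. And for $s\le t-j$ we have $f^s/s!\le\ee^t(f/t)^{t-j}$. So summing over $Q$ by \eqref{sumQ}, and then over $s$, yields
\[
\sum_{Q:\ S\cup Q\text{ good}}\pr(\mathcal E(S\cup Q))\lesssim\Xi\ \tilde p^{\,|J_0|}\Big(\frac tf\,\ee^{K\psi(x)}\Big)^j
\le\Xi\prod_{A\in S}\Big(n^{-\eps\eps_0}\,\tilde p^{\,|E(A)\sm F|}\Big),
\]
the last step by \eqref{regime}. These estimates are uniform in $S$. The sum of the final product over all families $S$ of wild $k$-sets is at most $\exp[n^{-\eps\eps_0}W]$, which is $\lesssim1$ by (iii). This proves Claim~\ref{Csecond}.\qed

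\begin{proof}[Proof of Claim~\ref{Ccount}]
Call a sequence of vertices \emph{light} if its terms are distinct and form a set with no heavy vertex. Let $g:[n]\to[0,\infty)$ be $O(1)$ and have average at most $m$, where $m\ge1$. For a light sequence put
\[
w(v_1,\ldots,v_l)=\prod_ag(v_a)\prod_{a<a'}\omega_{v_av_{a'}},
\]
and put $w=0$ for other sequences. Let $T_l$ be the average of $w$ over $[n]^l$. We first show that
\begin{equation}\label{Tl}
T_l\le(m+n^{-c/5})^l\qquad(0\le l\le k).
\end{equation}

We have $T_0=1$ and $T_1\le m$, so let $l\ge2$. Set $\omega_{vv}=0$. Given $v_1,\ldots,v_{l-1}$ and $0\le i<l$, let $b_i(v)=g(v)\prod_{a\le i}\omega_{v_av}$ if $v_av\in F$ for at most $\eta k$ indices $a\le i$, and let $b_i(v)=0$ otherwise. Let $T_{l,i}$ be the average of $w(v_1,\ldots,v_{l-1})b_i(v)$ over all $l$ variables. Then
\[
T_l\le T_{l,l-1},\qquad T_{l,0}\le mT_{l-1},\qquad b_i(v)\le b_{i-1}(v)\,\omega_{v_iv}.
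\]
Fix all variables except $v_i$ and $v$. By \eqref{star}, $w(v_1,\ldots,v_{l-1})$ is the $w$-value of the $l-2$ fixed vertices times a nonnegative function of $v_i$ that is $O(n^{3\eta})$. Likewise $b_{i-1}(v)=O(n^{3\eta})$, and it does not depend on $v_i$. So \eqref{omega} allows us to replace $\omega_{v_iv}$ by $1$, giving
\[
T_{l,i}\le T_{l,i-1}+O(n^{6\eta-c})\,T_{l-2}.
\]
Thus $T_l\le mT_{l-1}+n^{-c/5}T_{l-2}$, and \eqref{Tl} follows by induction.

Taking $g=1$ in \eqref{Tl} shows that the sets with $h(A)=0$ contribute at most $(1+n^{-\Omega(1)})n^l/l!$ to the sum in the claim.

Next consider ordered $l$-sets with exactly $h$ heavy vertices, where $1\le h<h_0$. Choose the positions of these vertices, and the vertices $z_1,\ldots,z_h$ themselves, in at most $(kn)^h$ ways. The other $l-h$ vertices form a light sequence containing at least $\eta k-h_0$ $F$-neighbours of $z_1$. For a constant $\Lambda>1$ let
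\[
g(v)=\Lambda^{F(z_1v)}\prod_{a\le h}\omega_{z_av},
\]
with $g(z_a)=0$ for each $a$. This function is $O(1)$, and it is at most $(1-x)^{-h_0}$ unless $v$ is an $F$-neighbour of some $z_a$. By (ii) its average is at most $1+O(x)$. So by \eqref{Tl}, these ordered sets contribute at most
\[
O(1)\cdot(kn)^h\,\Lambda^{h_0-\eta k}\,n^{l-h}(1+O(x))^k=n^l\,k^{O(1)}\Lambda^{-\eta k}.
\]
For large enough $\Lambda$ this is less than $n^{l-1}$. Summing over $h$ and dividing by $l!$ proves the claim.
\end{proof}

This establishes \eqref{goal} in Case (III) and completes the proof of Theorem~\ref{Main}.

\end{document}
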